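\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}

\title[A short proof of Topological Birkhoff]{A short proof of Topological Birkhoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\HSPfin}{\operatorname{HSP}^{\operatorname{fin}}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\X}{{\bf X}}
\newcommand{\SSSS}{{\bf S}}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

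\begin{abstract}
Bodirsky and Pinsker extended the finite form of Birkhoff's HSP theorem to locally oligomorphic algebras: $\B$ lies in the pseudovariety generated by $\A$ exactly when the natural map between their term functions is well-defined and Cauchy-continuous. The existing proofs pass to the closure of the clone of $\A$, factor it by a group, show that the quotient space is compact, and extract a finite subcover.

We replace these four steps by a half-page argument about the term functions themselves. It attaches a number to every finite sequence over $\A$ and builds one infinite sequence greedily. The argument also works for weakly oligomorphic algebras, which need not have any invertible operation besides the identity.

We then derive the model-theoretic form of the theorem, according to which the topological polymorphism clone of an $\omega$-categorical structure captures the structure exactly up to primitive positive bi-interpretability.
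\end{abstract}

\maketitle

\section{Introduction}

The theorem of Bodirsky and Pinsker~\cite{BP12,BP15} has a model-theoretic form and an algebraic form, and we prove both. We begin with the former, which motivated the result. The simplification concerns the latter, which is the subject of Section~\ref{sect:ua}.

\subsection{The model-theoretic perspective}
A \emph{polymorphism} of a structure $\Gamma$ is a homomorphism $\Gamma^k\to\Gamma$, where $k\geq 1$. The polymorphisms form a \emph{clone} $\Pol(\Gamma)$: they include the projections, and composites of polymorphisms are polymorphisms. In every arity we give a clone the topology of pointwise convergence over the discrete domain; then $\Pol(\Gamma)$ is closed in the space of all operations. A \emph{homomorphism} of clones is a map which respects arities, projections and composition.

For $\omega$-categorical structures, the topological automorphism group corresponds to first-order bi-interpretability~\cite{AZ86}. Bodirsky and Junker~\cite{BJ} asked for a similar correspondence for \emph{primitive positive} interpretations, whose formulas are built from atomic ones by conjunction and existential quantification. The answer is the following; the definitions are recalled in Section~\ref{sect:interpretations}.

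\begin{theorem}[Bodirsky and Pinsker]\label{thm:main}
Suppose that each of $\Gamma$ and $\Delta$ is finite or countable and $\omega$-categorical.
\begin{enumerate}
\item There is a primitive positive interpretation of $\Delta$ in $\Gamma$ if and only if $\Delta$ has a finite or $\omega$-categorical expansion $\Delta'$ which admits a continuous homomorphism $\Pol(\Gamma)\to\Pol(\Delta')$ with dense image.
\item The topological clones $\Pol(\Gamma)$ and $\Pol(\Delta)$ are isomorphic if and only if $\Gamma$ and $\Delta$ are primitive positive bi-interpretable.
\end{enumerate}
\end{theorem}

\subsection{Topological Birkhoff}\label{sect:ua}
Let $\A$ and $\B$ be algebras in one signature, and let $\Clo(\A)$ and $\Clo(\B)$ be their clones of term functions. If $t^\A\mapsto t^\B$ is a well-defined map, we call it the \emph{natural homomorphism}. A sequence of $k$-ary operations is \emph{Cauchy} iff its values at each argument are eventually constant, and a map between clones is \emph{Cauchy-continuous} iff it preserves Cauchy sequences. For a closed clone on a countable set this is the same as continuity.

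We write $\HSPfin(\A)$ for the class of homomorphic images of subalgebras of finite powers of~$\A$. A \emph{pseudovariety} is a class of algebras closed under homomorphic images, subalgebras and finite products. Let $\G_\A$ be the group of those permutations $\alpha$ of the domain $A$ for which $\alpha$ and $\alpha^{-1}$ lie in the closure of $\Clo(\A)$. The algebra $\A$ is \emph{locally oligomorphic} iff $A$ is countable and $\G_\A$ has finitely many orbits on each $A^n$. Finite algebras satisfy this definition. A locally oligomorphic algebra is finitely generated, since it is generated by any set which meets all orbits on $A$.

\begin{theorem}[Bodirsky and Pinsker]\label{thm:birk}
For a locally oligomorphic algebra $\A$ and a finitely generated algebra $\B$ in the same signature, the following are equivalent.
\begin{enumerate}
\item The natural homomorphism $\Clo(\A)\to\Clo(\B)$ exists and is Cauchy-continuous.
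\item $\B\in\HSPfin(\A)$.
\item $\B$ belongs to every pseudovariety which contains $\A$.
\end{enumerate}
In particular, this holds when each of $\A$ and $\B$ is finite or locally oligomorphic.
\end{theorem}

The preprint~\cite{BP12} has ``continuous'' in item~(1), and the journal version~\cite{BP15} has ``Cauchy-continuous''. The wording of the preprint is correct when $\Clo(\A)$ is closed, and it is then covered by Theorem~\ref{thm:birk}. In general it is false, as Proposition~\ref{prop:example} shows. Theorem~\ref{thm:main} is not affected, because polymorphism clones are closed.

Our proof makes so little use of $\G_\A$ that the group can be dropped. For $w,w'\in A^n$, write $w\sim w'$ iff each of the two tuples is the image of the other under a unary term function. Following the definition of Ma\v{s}ulovi\'c and Pech for monoids~\cite{MP11}, call $\A$ \emph{weakly oligomorphic} iff $A$ is countable and $\sim$ has finitely many classes on each $A^n$. Locally oligomorphic algebras have this property. The following extension was suggested as a possibility in~\cite[Section~1.3]{BP12}; we know of no earlier proof.

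\begin{theorem}\label{thm:weak}
The three conditions of Theorem~\ref{thm:birk} are also equivalent when $\A$ and $\B$ are weakly oligomorphic algebras in the same signature.
\end{theorem}

\subsection{Related Work}
The difficulty in Theorem~\ref{thm:birk} is to pass from Cauchy-continuity to uniform continuity. After that, Birkhoff's construction~\cite{Bir35} yields~(2) without any assumption on~$\A$. This last observation is the uniform Birkhoff theorem of Schneider~\cite{Sch17} and of Gehrke and Pinsker~\cite{GP18}; see also~\cite{BCDS}. Its proof is short, but it takes uniform continuity as its hypothesis.

Bodirsky and Pinsker overcome the difficulty in four steps. They extend the natural homomorphism to the closure of $\Clo(\A)$ and verify that the extension is a homomorphism, so that $\G_\A$ acts on $B$. They form the quotient of the $k$-ary part of the closure by $\G_\A$. They prove that this non-Hausdorff space is compact, using Tychonoff's theorem. Finally, they choose a finite subcover of a suitable open cover. Schneider~\cite{Sch17} develops this method for group actions on uniform spaces, while Gehrke and Pinsker~\cite{GP18} refer to the original lemma. A Hausdorff variant of the compact quotient is given in~\cite{BP21}, and compactness remains the route to uniform continuity in the recent work of Karl and Pinsker~\cite{KP26}.

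Proposition~\ref{prop:key} below takes the place of all four steps. Its idea is to follow a single numerical function on finite sequences, whose invariance can be checked with term functions alone. The recursion at the end of its proof is the one from the usual proof of K\H{o}nig's lemma. Running such a recursion modulo orbits is a familiar device for $\omega$-categorical structures, used for instance in~\cite{BN06}, and a tree of orbit representatives also underlies the compactness proof in~\cite{BP12}. The routine parts of Section~\ref{sect:proof}, namely Proposition~\ref{prop:easy} and the final factorization, are Birkhoff's argument as adapted in~\cite{BP12,Sch17,GP18}. Section~\ref{sect:interpretations} is a condensed form of the corresponding section of~\cite{BP12}, and Lemma~\ref{lem:dictionary} goes back to~\cite{Bod08}.

\subsection{Outline of the paper}
Section~\ref{sect:proof} proves Theorems~\ref{thm:birk} and~\ref{thm:weak} and relies on no outside result. Section~\ref{sect:examples} gives two examples concerning their hypotheses. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:interpretations}, and Section~\ref{sect:discussion} closes with two remarks.

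\subsection{Further conventions}
Domains are non-empty, and ``countable'' includes ``finite''. From now on we count finite structures among the $\omega$-categorical ones. The structures $\Gamma,\Delta,\Delta'$ have countable signatures, whereas the signature of an algebra may have any size. The false formula counts as atomic.

Operations act on tuples and sequences coordinatewise. We set $\N=\{1,2,\dots\}$. A \emph{word} is a finite sequence over $A$, the empty word is $\varepsilon$, and juxtaposition of words denotes concatenation. For $f\in A^\N$, the word formed by the first $m$ entries of $f$ is $f\rest m$.

\section{Pseudovarieties and Topological Clones}\label{sect:proof}

\subsection{Continuity of the natural homomorphism}
Items (2) and (3) of Theorem~\ref{thm:birk} are equivalent for all algebras, because $\HSPfin(\A)$ is a pseudovariety. Indeed, surjective homomorphisms defined on subalgebras of finite powers of $\A$ can be composed with further surjective homomorphisms, restricted to preimages of subalgebras, and multiplied. The implication from (2) to (1) also holds for all algebras.

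\begin{proposition}\label{prop:easy}
If $\B\in\HSPfin(\A)$, then the natural homomorphism $\Clo(\A)\to\Clo(\B)$ exists and is both continuous and Cauchy-continuous.
\end{proposition}
\begin{proof}
Let $\mu$ be a homomorphism from a subalgebra $\SSSS$ of $\A^d$ onto $\B$. Given $b\in B^k$, choose $s_1,\dots,s_k\in S$ with $\mu(s_i)=b_i$. Every $k$-ary term $t$ satisfies $t^\B(b)=\mu(t^\A(s_1,\dots,s_k))$. So $t^\B(b)$ is determined by the values of $t^\A$ at $d$ arguments which do not depend on $t$. All three assertions follow.
\end{proof}

\subsection{The converse}
Let $\X$ be a subalgebra of $\A^\N$ and let $\varphi\colon\X\to\B$ be a homomorphism. We say that a word $w$ \emph{decides} $\varphi$ iff $\varphi$ is constant on the (possibly empty) set of those $f\in X$ which begin with $w$. Every extension of such a word also decides $\varphi$.

\begin{proposition}\label{prop:key}
Let $\A$ be locally oligomorphic, and suppose that every sequence in $A^\N$ begins with a word which decides $\varphi$. Then there is an $m\geq 1$ such that $\varphi(f)$ depends only on~$f\rest m$.
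\end{proposition}
\begin{proof}
A \emph{conflict} is a pair $(f,g)\in X^2$ with $\varphi(f)\neq\varphi(g)$. Let $\ell(f,g)$ be the first position at which $f$ and $g$ differ. For a word $w$, put
\[
N(w):=\sup\{\ell(f,g)\;|\;(f,g)\text{ is a conflict and $f$ begins with $w$}\}\in\{0,1,\dots,\infty\},
\]
where $\sup\emptyset=0$. We have to show that $N(\varepsilon)$ is finite.

\smallskip
\emph{Step 1: $N$ is constant on the orbits of $\G_\A$.}
Let $\alpha\in\G_\A$, and let $(f,g)$ be a conflict in which $f$ begins with $w$. Choose $n$, at least the length of $w$, such that $f\rest n$ and $g\rest n$ decide $\varphi$, and let $F$ be the set of entries of these two words. Take unary term functions $p$ and $q$ which agree with $\alpha$ on $F$ and with $\alpha^{-1}$ on $\alpha[F]$, respectively. Then $qp$ fixes $F$ pointwise, so
\[
\varphi(qpf)=\varphi(f)\neq\varphi(g)=\varphi(qpg).
\]
As $\varphi$ is a homomorphism, this forces $\varphi(pf)\neq\varphi(pg)$. Thus $(pf,pg)$ is a conflict, $pf$ begins with $\alpha w$, and $\ell(pf,pg)\geq\ell(f,g)$. Hence $N(\alpha w)\geq N(w)$, and using $\alpha^{-1}$ we get equality.

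\smallskip
\emph{Step 2: the greedy choice.}
By definition, $N(w)=\sup_{a\in A}N(wa)$. By Step~1, $N$ takes only finitely many values on the words of any given length, so this supremum is attained. Choosing one letter after another, we obtain $h\in A^\N$ with $N(h\rest m)=N(\varepsilon)$ for all $m$. Take $m\geq 1$ such that $h\rest m$ decides $\varphi$. If $(f,g)$ is a conflict and $f$ begins with $h\rest m$, then $g$ does not, and so $\ell(f,g)\leq m$. Therefore $N(\varepsilon)=N(h\rest m)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birk}]
It remains to derive (2) from (1). Let the entries of $b\in B^k$ generate $\B$, where $k\geq 1$. List $A^k$ as $x_1,x_2,\dots$, with repetitions if $A$ is finite, and identify a $k$-ary operation $f$ with the sequence $(f(x_1),f(x_2),\dots)$. The $k$-ary term functions of $\A$ then form a subalgebra $\X$ of $\A^\N$, and $\varphi(t^\A):=t^\B(b)$ defines a homomorphism from $\X$ onto $\B$.

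Every $h\in A^\N$ begins with a word which decides $\varphi$. Otherwise, for each $n$ there would be $f_n,g_n\in X$ beginning with $h\rest n$ such that $\varphi(f_n)\neq\varphi(g_n)$. The sequence $f_1,g_1,f_2,g_2,\dots$ would be Cauchy, while its image in $\Clo(\B)$ would not be eventually constant at $b$.

By Proposition~\ref{prop:key}, $\varphi$ factors through the projection $f\mapsto f\rest m$ for some $m$. So $\B$ is a homomorphic image of the subalgebra $\{f\rest m\;|\;f\in X\}$ of $\A^m$.
\end{proof}

\subsection{Doing without the group}
This subsection is not needed for Theorems~\ref{thm:main} and~\ref{thm:birk}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Representatives of the $\sim$-classes of $B$ generate $\B$. We can therefore define $\X$ and $\varphi$ as in the preceding proof, and we only need to show that $\ell$ is bounded on conflicts. Suppose that it is not.

Since $B^2$ has finitely many $\sim$-classes, there is a conflict $(f_0,g_0)$, with values $u:=\varphi(f_0)$ and $v:=\varphi(g_0)$, such that $\ell$ is unbounded on the conflicts $(f,g)$ with $(\varphi(f),\varphi(g))\sim(u,v)$. A suitable unary term takes any such conflict into
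\[
K:=\{(f,g)\in X^2\;|\;\varphi(f)=u\text{ and }\varphi(g)=v\}
\]
without decreasing $\ell$. So $\ell$ is unbounded on $K$. Define $N_K$ like $N$, but using only the conflicts in $K$; then $N_K(\varepsilon)=\infty$.

Let $c$ be the concatenation of initial segments of $f_0$ and $g_0$ which decide $\varphi$. If $p$ is a unary term and $p^\A$ fixes $c$, then $p^\B(u)=\varphi(p^\A f_0)=u$, and likewise $p^\B(v)=v$. Hence $p^\A$ maps $K$ into $K$, and $N_K(p^\A w)\geq N_K(w)$ for all words $w$. It follows that $N_K(w)=N_K(w')$ whenever $cw\sim cw'$, so $N_K$ takes only finitely many values on the words of any given length. Step~2 now applies verbatim to $N_K$ and gives $N_K(\varepsilon)<\infty$, a contradiction.
\end{proof}

\section{Pseudovariety Examples}\label{sect:examples}

Our first example shows that continuity cannot replace Cauchy-continuity in Theorem~\ref{thm:birk}, even if the term functions of $\A$ themselves contain an oligomorphic group.

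\begin{proposition}\label{prop:example}
There are a locally oligomorphic algebra $\A$ and a two-element algebra $\B$ such that the natural homomorphism $\Clo(\A)\to\Clo(\B)$ exists and is continuous, but $\B\notin\HSPfin(\A)$.
\end{proposition}
\begin{proof}
Let $\G$ be the group of those permutations of $\Z$ which fix $0$ and preserve signs. It has finitely many orbits on each $\Z^n$. Let $\F_+$ and $\F_-$ consist of the finite-to-one maps $\Z\to\Z$ all of whose values are $\geq 0$ and $\leq 0$, respectively. These three sets are disjoint, and their union $\F$ is a monoid: $fg$ lies in the same set as $g$ if $f\in\G$, and in the same set as $f$ otherwise.

Let $\A$ have domain $\Z$ and the members of $\F$ as its operations. On $B=\{+,-\}$, let the members of $\G$ act as the identity, and those of $\F_+$ and $\F_-$ as the constants $+$ and $-$. By the rule for products just stated, this action respects composition. A term function of $\A$ has the form $(y_1,\dots,y_k)\mapsto f(y_i)$ with $f\in\F$, and it determines $f$ and $i$ because $f$ is not constant. So the natural homomorphism exists.

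For continuity, note that $i$ is revealed by two arguments which differ only in coordinate $i$ and have different values. Moreover, finitely many values of $f$ reveal which of the three sets contains it. The signs of $f(1)$ and $f(-1)$ tell whether $f\in\G$, and if $f\notin\G$, then any non-zero value tells whether $f\in\F_+$ or $f\in\F_-$.

Finally, let $f_n(y):=\max(|y|-n,0)$. The sequence $f_1,-f_1,f_2,-f_2,\dots$ is Cauchy, and its image alternates between the two constants. By Proposition~\ref{prop:easy}, $\B\notin\HSPfin(\A)$.
\end{proof}

Our second example shows that Theorem~\ref{thm:weak} covers new algebras. Let $\A$ have domain $\N$ and all non-decreasing unary maps as its operations. Tuples of the same order type are $\sim$-equivalent, so $\A$ is weakly oligomorphic. However, $\G_\A$ contains only the identity.

\section{Primitive Positive Interpretations}\label{sect:interpretations}

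By the \emph{relations} of a structure we mean its basic relations and the graphs of its functions and constants. A \emph{primitive positive interpretation} of $\Delta$ in $\Gamma$ is a surjection $h\colon S\to\Delta$, where $S\subseteq\Gamma^d$ for some $d\geq 1$, such that $S$, the kernel of $h$, and the preimages under $h$ of the relations of $\Delta$ are primitive positive definable in $\Gamma$. If $g\colon T\to\Gamma$, with $T\subseteq\Delta^e$, is such an interpretation of $\Gamma$ in $\Delta$, then we write $g\circ h$ for the surjection
\[
(s_1,\dots,s_e)\mapsto g(h(s_1),\dots,h(s_e)),
\]
defined on those tuples in $S^e\subseteq\Gamma^{de}$ for which the right-hand side makes sense. The structures are \emph{primitive positive bi-interpretable} iff $h$ and $g$ can be chosen so that the graphs of $g\circ h$ and $h\circ g$ are primitive positive definable in $\Gamma$ and in $\Delta$, respectively.

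We use two standard results, both of which are also used in~\cite{BP12}. The theorem of Engeler, Ryll-Nardzewski and Svenonius says that a countable structure $\Gamma$ is $\omega$-categorical if and only if $\Aut(\Gamma)$ has finitely many orbits on each $\Gamma^n$; see~\cite{Hod93}. The second result is the following.

\begin{theorem}[\cite{BN06}; for finite structures \cite{Gei68,BKKR69}]\label{thm:invpol}
The primitive positive definable relations of an $\omega$-categorical structure $\Gamma$ are exactly the relations preserved by $\Pol(\Gamma)$.
\end{theorem}

\subsection{Primitive positive interpretations and pseudovarieties}

\begin{definition}
Let $S\subseteq\Gamma^d$, and let $h\colon S\to\Delta$ be onto. We say that $h$ \emph{induces} a map $\xi$ from $\Pol(\Gamma)$ to the operations on $\Delta$ iff $\Pol(\Gamma)$ preserves $S$ and
\begin{equation}\label{eq:induce}
h(f(s_1,\dots,s_k))=\xi(f)(h(s_1),\dots,h(s_k))
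\end{equation}
for all $k$-ary $f\in\Pol(\Gamma)$ and all $s_1,\dots,s_k\in S$.
\end{definition}

Since $h$ is onto, it induces at most one map, and this map is a clone homomorphism. It is continuous because each value of $\xi(f)$ is determined by $d$ values of $f$.

\begin{lemma}\label{lem:dictionary}
If $\Gamma$ is $\omega$-categorical, then a surjection $h\colon S\to\Delta$ is a primitive positive interpretation in $\Gamma$ if and only if it induces a map from $\Pol(\Gamma)$ into $\Pol(\Delta)$.
\end{lemma}
\begin{proof}
A polymorphism $f$ of $\Gamma$ preserves $S$ and the kernel of $h$ exactly when \eqref{eq:induce} defines an operation $\xi(f)$. In that case, $f$ preserves the preimage of a relation $R$ if and only if $\xi(f)$ preserves $R$. Now apply Theorem~\ref{thm:invpol}.
\end{proof}

\subsection{Primitive positive interpretations and topological clones}

\begin{proposition}\label{prop:induced}
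Let $\Gamma$ and $\Delta$ be $\omega$-categorical. Every continuous homomorphism $\xi\colon\Pol(\Gamma)\to\Pol(\Delta)$ with dense image is induced by a primitive positive interpretation of $\Delta$ in $\Gamma$.
\end{proposition}
\begin{proof}
Take one function symbol for each $f\in\Pol(\Gamma)$. Interpret it as $f$ to obtain an algebra $\A$ on $\Gamma$, and as $\xi(f)$ to obtain an algebra $\B$ on $\Delta$. Then $\Clo(\A)=\Pol(\Gamma)$, and the closure of $\Clo(\B)$ is $\Pol(\Delta)$, so both algebras are locally oligomorphic. The natural homomorphism is $\xi$, which is Cauchy-continuous because $\Pol(\Gamma)$ is closed. Theorem~\ref{thm:birk} provides a homomorphism $h$ from a subalgebra of some $\A^d$ onto $\B$. This means that $h$ induces $\xi$, and Lemma~\ref{lem:dictionary} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $\Delta'$ is as in the statement, then Proposition~\ref{prop:induced} gives a primitive positive interpretation of $\Delta'$ in $\Gamma$, and this is also one of $\Delta$.

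Conversely, let $h\colon S\to\Delta$ be a primitive positive interpretation. It induces a continuous homomorphism $\xi$ onto a clone $\D\subseteq\Pol(\Delta)$. By \eqref{eq:induce}, the orbits of the group $\xi[\Aut(\Gamma)]$ on $\Delta^n$ are the images of the orbits of $\Aut(\Gamma)$ on $S^n$, so there are finitely many of them. Let $\Delta'$ be the expansion of $\Delta$ by all relations preserved by $\D$; these are unions of orbits, and hence countable in number. Then $\D\subseteq\Pol(\Delta')$ and $\xi[\Aut(\Gamma)]\subseteq\Aut(\Delta')$, so $\Delta'$ is $\omega$-categorical. For density, let $f'\in\Pol(\Delta')$ be $k$-ary and let $y_1,\dots,y_n\in\Delta^k$. The relation
\[
R:=\{(f(y_1),\dots,f(y_n))\;|\;f\in\D\text{ is $k$-ary}\}
\]
is preserved by $\D$, and therefore by $f'$. Applying $f'$ to the $k$ tuples of $R$ which come from the projections, we get $(f'(y_1),\dots,f'(y_n))\in R$. So $f'$ agrees with a member of $\D$ on $y_1,\dots,y_n$.

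(2) Let $h$ and $g$ be primitive positive interpretations of $\Delta$ in $\Gamma$ and of $\Gamma$ in $\Delta$, inducing $\xi$ and $\eta$. Using \eqref{eq:induce} twice, we see that $g\circ h$ induces $\eta\xi$. The graph of $g\circ h$ is preserved by $\Pol(\Gamma)$ exactly when $g\circ h$ induces the identity. By Theorem~\ref{thm:invpol}, this graph is therefore primitive positive definable if and only if $\eta\xi$ is the identity. The same holds for $h\circ g$ and $\xi\eta$. Thus $h$ and $g$ witness bi-interpretability if and only if $\xi$ and $\eta$ are mutually inverse.

Since induced maps are continuous homomorphisms, bi-interpretability yields an isomorphism of topological clones. Conversely, by Proposition~\ref{prop:induced} such an isomorphism and its inverse are induced by primitive positive interpretations, and these witness bi-interpretability.
\end{proof}

\section{Discussion}\label{sect:discussion}

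The exponent of the power of $\A$ in our proof is the length of a deciding initial segment of the single sequence $h$. This sequence need not be a term function, which is why continuity at the term functions alone is not enough. The choice of $h$ is not effective, and like the original proof ours gives no a priori bound on the exponent.

Theorem~\ref{thm:birk} asks less of $\B$ than Theorem~\ref{thm:weak}, and more of $\A$. We do not know whether the equivalence persists when $\A$ is weakly oligomorphic and $\B$ is only finitely generated.

\end{document}
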